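\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\hn{\hat\nabla}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Normal Form of Generic Einstein-Maxwell Theories on Kerr-Schild-Kundt Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which field equations a generic Einstein-Maxwell theory can induce on Kerr-Schild-Kundt waves in $D\ge4$ dimensions. At any derivative order, the electromagnetic source is a combination of five explicit bilinears whose coefficients are polynomials in the Laplacian of the wave front. We find all constraints on these polynomials, prove that they are unique, and realize every admissible choice by a Lagrangian. As an application, we classify the universal Einstein-Maxwell waves of this class with nonzero cosmological constant in $D\ge5$. There are two families in anti-de Sitter space and none in de Sitter space.
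\end{abstract}

\section{Introduction}

The Kerr-Schild-Kundt (KSK) metrics reduce the vacuum equations of any higher-derivative gravity theory to one algebraic condition and one linear differential equation \cite{ghst,gst4,kmpp}. They have the form
\begin{equation}\label{KS}
g_{\mu\nu}=\bar g_{\mu\nu}+2Vl_\mu l_\nu,\qquad
\bar R_{\mu\nu\rho\sigma}=K(\bar g_{\mu\rho}\bar g_{\nu\sigma}-\bar g_{\mu\sigma}\bar g_{\nu\rho}),
\end{equation}
where $K$ is a constant and
\begin{equation}\label{lxi}
l_\mu l^\mu=0,\quad \nabla_\mu l_\nu=\tfrac12(l_\mu\xi_\nu+l_\nu\xi_\mu),\quad l^\mu\xi_\mu=0,\quad l^\mu\partial_\mu V=0 .
\end{equation}
Their scalar curvature is constant, and their traceless Ricci tensor is \cite{gst4}
\begin{equation}\label{Sold}
S_{\mu\nu}=-l_\mu l_\nu\left[\bar\Box+2\xi^\alpha\partial_\alpha+\tfrac12\xi^2+2(D-2)K\right]V .
\end{equation}

G\"urses, Heydarzade and \c{S}ent\"urk \cite{ghs} added the potential
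\begin{equation}\label{A}
A_\mu=\phi\,l_\mu,\qquad l^\mu\partial_\mu\phi=0 .
\end{equation}
We call (\ref{KS}), (\ref{lxi}), (\ref{A}) a \emph{KSK field}. According to their theorem, every Einstein-Maxwell theory then gives a linear equation for $\phi$, and a linear equation for $V$ with a source quadratic in $\phi$. The source is left as a sum of unspecified contractions $[(\nabla^aF)(\nabla^bF)]_{\mu\nu}$, whose number grows with the derivative order. It is worked out there only at the lowest orders and for Horndeski's theory \cite{horn}.

Related work has concentrated on cases in which the corrections are trivial. Null test fields that solve every generalized electrodynamics were studied in \cite{hop}. Kuchynka and Ortaggio \cite{ko} characterized the Einstein-Maxwell solutions for which all corrections vanish, and these have zero cosmological constant. Ortaggio \cite{ort} introduced \emph{universal} Einstein-Maxwell solutions, for which the corrections only renormalize constants. He studied them in four dimensions and, for null fields, concentrated on Petrov types II and D. The KSK geometries themselves were classified in \cite{orr,ovb}. Yang-Mills waves in generic gravity, including gauge corrections algebraic in the field strength, were treated recently in \cite{gstYM}. To our knowledge, the source for arbitrary derivative and non-minimal couplings has not been determined.

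Here we determine it. Theorem 1 gives a normal form of the reduced equations that is both necessary and sufficient, with uniquely defined coefficients. One consequence is that, when $\phi$ solves Maxwell's equation, only two independent sources exist, and both contain only first derivatives of $\phi$. Theorem 2 uses this to find all universal KSK Einstein-Maxwell solutions with $K\neq0$ in $D\ge5$.

Several ingredients are borrowed. The boost weight counting is that of \cite{ppcm,gst4,kmpp}. The reduction of $\Box$ to the Laplacian of the wave front was used for nonlocal gravity in \cite{kmm}. Bases of curvature-$F^2$ couplings around flat space were constructed in \cite{shore,knorr}, by manipulations similar to Steps 2 and 3 of our proof. The two sources just mentioned parallel the two familiar on-shell photon-photon-graviton couplings \cite{cemz}.

The plan is as follows. Sec.~2 describes the wave fronts. Sec.~3 proves the normal form and reduces it to second order equations. Sec.~4 classifies the universal waves, Sec.~5 treats Horndeski's theory, and Sec.~6 concludes.

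\section{Wave Fronts of Kerr-Schild-Kundt Metrics}

All considerations are local. We take $D\ge4$ and signature $(-+\dots+)$, and we put
\[
n=D-2,\qquad \tau_\mu=-\tfrac12\xi_\mu .
\]
The tensor $\nabla_\mu l_\nu=-\tau_\mu l_\nu-l_\mu\tau_\nu$ is the same for $g$ and $\bar g$. In this section $\nabla$ denotes the background derivative.

Since $\nabla l$ is symmetric, $l=du$. For $X\perp l$ we have $\nabla_Xl=-(\tau\cdot X)l$, so the null hypersurfaces $u=\mathrm{const}$ are totally geodesic. The space of generators of such a hypersurface is the \emph{wave front}. It inherits an $n$-dimensional metric $\gamma$ of constant curvature $K$, whose derivative and Laplacian we denote by $\hn$ and $\Delta$. A \emph{profile} is a function $f$ with $l^\mu\partial_\mu f=0$, that is, a $u$-dependent function on the front.

With $Z_{\mu\nu}=\nabla_\mu\tau_\nu+\tau_\mu\tau_\nu+K\bar g_{\mu\nu}$, the Ricci identity for $l$ reads
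\[
l_\rho Z_{\mu\nu}-l_\mu Z_{\rho\nu}=(\nabla_\rho\tau_\mu-\nabla_\mu\tau_\rho)l_\nu .
\]
Hence $Z$ vanishes on vectors orthogonal to $l$. It follows that there is a profile $N>0$, unique up to a factor depending on $u$, such that on each front
\begin{equation}\label{N}
\tau=\hn\ln N,\qquad \hn_i\hn_jN=-KN\gamma_{ij},\qquad \tau^2=\frac{\chi}{N^2}-K ,
\end{equation}
where $\chi=|\hn N|^2+KN^2$ is constant on the front. The sign of $\chi$ is the invariant used in \cite{orr,ovb}. In particular, $\chi=0$ gives pp-waves if $K=0$ and generalized Siklos waves if $K<0$. From (\ref{N}),
\begin{equation}\label{conj}
N\Delta(f/N)=\Delta f-2\tau\cdot\hn f+(2\tau^2+nK)f .
\end{equation}

Choose a null frame $(l,k,m_i)$ with $l\cdot k=1$. We say that a tensor has \emph{degree $d$} if every term of its frame expansion contains at least $d$ more factors $l$ than factors $k$. Degrees add in products and are preserved by contractions. A tensor whose degree exceeds its rank vanishes, and a rank two tensor of degree 2 is proportional to $l_\mu l_\nu$.

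For a profile $f$, put $p=\nabla f$ and $H=\hn\hn f$. Then $\nabla_lp=(\tau\cdot p)l$, so that
\begin{equation}\label{hess}
\nabla_\mu p_\nu=H_{\mu\nu}+(\tau\cdot p)(l_\mu k_\nu+k_\mu l_\nu)+(\text{degree }1),\qquad \Box f=\Delta f+2\tau\cdot p .
\end{equation}
We also have $\nabla\cdot l=0$, $\Box l_\mu=(n+1)Kl_\mu$ and $\nabla_\rho l_\mu\nabla^\rho l_\nu=\tau^2l_\mu l_\nu$. Together with (\ref{conj}) these give
\begin{equation}\label{box}
\Box(fl_\mu)=l_\mu[\Delta+(n+1)K]f,\qquad \Box(Nfl_\mu l_\nu)=Nl_\mu l_\nu(\Delta+DK)f .
\end{equation}
From now on we write $V=Nh$. Then (\ref{Sold}) becomes
\begin{equation}\label{S}
S_{\mu\nu}=-Nl_\mu l_\nu(\Delta+nK)h .
\end{equation}

The following lemma is known from the theory of balanced tensors \cite{ppcm,kmpp}. We include a short proof.

\head{Lemma 1:} \emph{All background derivatives of $\phi l_\mu$ have degree 1, and all those of $Vl_\mu l_\nu$ have degree 2.}

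\head{Proof:} Let $\mathcal C_d$ be the class of tensors $T$ for which $\nabla_l^jT$ has degree $d+j$ for every $j\ge0$. Then $\phi l\in\mathcal C_1$ and $Vll\in\mathcal C_2$. Also $\nabla l\in\mathcal C_1$, because $\nabla_l\nabla_\mu l_\nu=(K-\tau^2)l_\mu l_\nu$ and $\tau^2$ is a profile. It suffices to show that $\nabla_l^j\nabla T$ has degree $d+j$ for all $T\in\mathcal C_d$.

For $j=0$, write $\nabla T=l\otimes\nabla_kT+k\otimes\nabla_lT+m_i\otimes\nabla_{m_i}T$. The derivative $\nabla_k$ lowers the degree by at most one. The derivative $\nabla_{m_i}$ does not lower it, since it preserves the direction of $l$. For the step from $j$ to $j+1$, apply $\nabla_l^j$ to
\[
\nabla_l\nabla T=\nabla(\nabla_lT)-(\nabla l^\rho)\nabla_\rho T+K\,l*T ,
\]
where $l*T$ denotes contractions of $l\otimes T$ with metrics, and use $\nabla_lT\in\mathcal C_{d+1}$. \hfill$\square$

\medskip
For the full metric, define
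\[
r_{\mu\nu\rho\sigma}=R_{\mu\nu\rho\sigma}-K(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho}),\qquad r_0=R-D(D-1)K .
\]
By Lemma 1, on a KSK field every $\nabla^jF$ has degree 1 and every $\nabla^jr$ has degree 2. Replacing $\bar g$ by $g$ in a derivative or a contraction changes a tensor of degree $d$ by one of degree $d+2$. This change vanishes for all the vectors and rank two tensors that we evaluate below.

\section{Normal Form of Generic Gravity Theories with Maxwell's Field}

We consider the theories of \cite{ghs},
\begin{equation}\label{act}
I=\int d^Dx\sqrt{-g}\,L(g,R,\nabla R,\dots,F,\nabla F,\dots).
\end{equation}
We assume that $L$ involves finitely many derivatives and is invariant under the full Lorentz group. We also assume that it is smooth in an invariant neighborhood of the point where $r$, $F$ and their derivatives vanish. It need not be a polynomial. The field equations $E_{\mu\nu}=0$ and $E^\mu=0$ are normalized by
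\[
\delta I=\int d^Dx\sqrt{-g}\left(-\tfrac12E^{\mu\nu}\delta g_{\mu\nu}+E^\mu\delta A_\mu\right).
\]

For two profiles $\phi_1,\phi_2$, put $p_a=\hn\phi_a$, $H_a=\hn\hn\phi_a$ and $j_a=\Delta\phi_a$. The five basic bilinears are
\begin{equation}\label{B}
\begin{gathered}
B_0=\frac{p_1\cdot p_2}{N},\qquad B_1=\frac{\tau^2\,p_1\cdot p_2-2(\tau\cdot p_1)(\tau\cdot p_2)}{N},\\
B_2=\frac{j_1j_2}{N},\qquad B_3=\frac{j_1\,\tau\cdot p_2}{N},\qquad B_4=\frac{j_2\,\tau\cdot p_1}{N}.
\end{gathered}
\end{equation}
We use the following notation.
\begin{itemize}
\item Three commuting operators act on a bilinear expression $B$. The operator $\Delta_1$ replaces $\phi_1$ by $\Delta\phi_1$, the operator $\Delta_2$ replaces $\phi_2$ by $\Delta\phi_2$, and $\Delta_3$ applies $\Delta$ to the function $B(\phi_1,\phi_2)$.
\item $\cM$ is the set of sums $\sum_{A=0}^4G_A(\Delta_1,\Delta_2,\Delta_3)B_A$, where the $G_A$ are polynomials with constant coefficients. The family $(G_A)$ is \emph{symmetric} if the exchange $\Delta_1\leftrightarrow\Delta_2$ fixes $G_0,G_1,G_2$ and interchanges $G_3$ and $G_4$.
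\item One element of $\cM$ plays a special role:
\begin{equation}\label{W}
W=\tfrac12[\Delta_1+\Delta_2+\Delta_3+(4-n)K]B_0-B_1+B_2-B_3-B_4 .
\end{equation}
\end{itemize}

\begin{quotation}
\noindent\textbf{Theorem 1:} \emph{Fix $D\ge4$ and $K$.}

\emph{(i) For every theory (\ref{act}) there are a constant $e$, polynomials $P(\Delta)$ and $M(\Delta)$, a symmetric polynomial $w(\Delta_1,\Delta_2)$, and a symmetric family $Q_A(\Delta_1,\Delta_2,\Delta_3)$ such that, on every KSK field,
\begin{align}
E^\mu&=l^\mu\,M(\Delta)\Delta\phi,\label{EA}\\
E_{\mu\nu}&=e\,g_{\mu\nu}-Nl_\mu l_\nu\left[P(\Delta)(\Delta+nK)h+\Theta(\phi,\phi)\right],\label{Eg}
\end{align}
where
\begin{align}
\Theta={}&\frac{\Delta_1M(\Delta_1)-\Delta_2M(\Delta_2)}{\Delta_1-\Delta_2}B_0+\frac{M(\Delta_1)-M(\Delta_2)}{\Delta_1-\Delta_2}B_2\nonumber\\
&+wW+(\Delta_3+nK)\sum_{A=0}^4Q_AB_A .\label{Theta}
\end{align}}

\emph{(ii) Every choice of the data $(e,P,M,w,Q_A)$ arises from a polynomial Lagrangian.}

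\emph{(iii) The data are unique. Thus two theories have the same $E_{\mu\nu}$ and $E^\mu$ on all KSK fields with this $K$ if and only if their data agree.}
\end{quotation}

\head{Proof:}

\head{Step 1. Basic tensors.} In this step and the next we work on the background. Let $F_a=d(\phi_al)$ and $J_a^\nu=\nabla_\mu F_a^{\mu\nu}$. By (\ref{box}), $J_a=j_al$. The operator $\cD F=dJ$ therefore replaces $\phi$ by $\Delta\phi$. The Bianchi identity gives $\Box F=(\cD+2nK)F$.

From (\ref{hess}) we obtain, up to terms of degree 2,
\[
\nabla_\sigma F_{\mu\nu}=2\left(H_{\sigma[\mu}-\tau_\sigma p_{[\mu}\right)l_{\nu]}+2l_\sigma\left((\tau\cdot p)k_{[\mu}l_{\nu]}-p_{[\mu}\tau_{\nu]}\right),
\]
where $p$ and $\tau$ stand for their components along the $m_i$. The omitted terms do not contribute to a bilinear tensor of rank two. Contraction gives
\begin{equation}\label{basic}
\begin{aligned}
F_{1\mu\alpha}F_{2\nu}{}^\alpha&=NB_0\,l_\mu l_\nu,&
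\nabla_\mu F_{1\alpha\beta}\nabla_\nu F_2^{\alpha\beta}&=2NB_1\,l_\mu l_\nu,\\
J_{1\mu}J_{2\nu}&=NB_2\,l_\mu l_\nu,&
F_{2\nu}{}^\alpha\nabla_\alpha J_{1\mu}&=N(B_3-\Delta_1B_0)\,l_\mu l_\nu,\\
\nabla^\alpha F_{1\mu\beta}\nabla^\beta F_{2\nu\alpha}&=U\,l_\mu l_\nu,
\end{aligned}
\end{equation}
where
\begin{equation}\label{U}
U=H_1\cdot H_2-H_1(\tau,p_2)-H_2(\tau,p_1)+2(\tau\cdot p_1)(\tau\cdot p_2).
\end{equation}
Bochner's formula on the front reads
\[
\Delta(p_1\cdot p_2)=2H_1\cdot H_2+p_1\cdot\hn j_2+p_2\cdot\hn j_1+2(n-1)K\,p_1\cdot p_2 .
\]
Combining it with (\ref{conj}), we find
\begin{equation}\label{UB}
U/N=\tfrac12[\Delta_3-\Delta_1-\Delta_2-(3n-2)K]B_0-B_1\in\cM .
\end{equation}
Finally, $\nabla^\alpha\nabla_\beta F_{\mu\alpha}=-\nabla_\beta J_\mu+nKF_{\mu\beta}$, and so
\begin{align*}
\nabla^\alpha\nabla^\beta(F_{1\mu\alpha}F_{2\nu\beta})={}&\nabla^\beta F_{1\mu\alpha}\nabla^\alpha F_{2\nu\beta}-F_{2\nu}{}^\beta\nabla_\beta J_{1\mu}-F_{1\mu}{}^\alpha\nabla_\alpha J_{2\nu}\\
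&+J_{1\mu}J_{2\nu}+nKF_{1\mu\alpha}F_{2\nu}{}^\alpha .
\end{align*}
Inserting (\ref{basic}) and (\ref{UB}) yields
\begin{equation}\label{Wid}
(\nabla^\alpha\nabla^\beta+Kg^{\alpha\beta})(F_{1\mu\alpha}F_{2\nu\beta})=NW\,l_\mu l_\nu .
\end{equation}

\head{Step 2. All bilinear tensors.} We claim that every symmetric tensor $X_{\mu\nu}$ obtained by contraction from $\nabla^aF_1\otimes\nabla^bF_2$ equals $Ns\,l_\mu l_\nu$ with $s\in\cM$, where the polynomials in $s$ depend only on the contraction, $D$ and $K$.

We use induction on $a+b$. Derivatives may be commuted freely, since commutators have fewer derivatives. Bilinear scalars and vectors vanish by degree. So terms proportional to $g_{\mu\nu}$ drop out, and so does the symmetrized gradient of any bilinear vector. The latter fact lets us move a derivative with a free index from one factor to the other, at the cost of a sign.

Suppose that two derivative indices are contracted with each other. If they act on the same factor, we use $\Box F=(\cD+2nK)F$. Otherwise we use
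\begin{equation}\label{leib}
2\nabla^\alpha T_1\nabla_\alpha T_2=\Box(T_1T_2)-(\Box T_1)T_2-T_1\Box T_2
\end{equation}
and (\ref{box}). In both cases the induction hypothesis applies, and we call such a term reducible.

For the other terms, write $q_a$ for a derivative acting on $F_a$, contract both free indices with an auxiliary vector $\epsilon$, and put $t=\epsilon\cdot q_1=-\epsilon\cdot q_2$. The Bianchi identity reads
\begin{equation}\label{bia}
(\epsilon\cdot q_a)F_a(x,y)=(q_a\cdot x)F_a(\epsilon,y)-(q_a\cdot y)F_a(\epsilon,x).
\end{equation}
There are three cases, according to the number of contractions between the indices of $F_1$ and those of $F_2$.
\begin{itemize}
\item \emph{No contraction.} If a factor $t$ is present, one of the $F_a$ carries no $\epsilon$. It is then $F_a(q_1,q_2)$, and (\ref{bia}) makes the term reducible. Otherwise the term is $F_1(q_a,\epsilon)F_2(q_b,\epsilon)$. This is one of the last three tensors in (\ref{basic}), up to $1\leftrightarrow2$.
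\item \emph{One contraction.} Without a factor $t$, this is the first tensor in (\ref{basic}). With a factor $t$, one of the $F_a$ has the form $F_a(q_b,\cdot)$. Then (\ref{bia}) gives a reducible term and a term of the previous case.
\item \emph{Two contractions.} The term is $t^2F_1\cdot F_2$, the second tensor in (\ref{basic}).
\end{itemize}
This proves the claim. Conversely, every $s\in\cM$ arises from some combination $X_{\mu\nu}$ of such contractions. Indeed, (\ref{basic}) produces each $B_A$, while $\Delta_1,\Delta_2$ are produced by $\cD$ and $\Delta_3$ by $\Box-DK$.

\head{Step 3. Reduction of the Lagrangian.} The fields are now arbitrary. Call a term of $L$ \emph{inert} if its contributions to $E_{\mu\nu}$ and $E^\mu$ vanish on all KSK fields. Divergences are inert.

Give each factor $\nabla^jF$ weight 1 and each factor $\nabla^jr$ weight 2. Varying $A$ lowers the weight of a monomial by 1. Varying $g$ lowers it by at most 2, and does not lower it if there is no factor $r$. On a KSK field, vectors of weight at least 2 and rank two tensors of weight at least 3 vanish. Hence monomials of weight at least 5 are inert, and so are those of types $F^3$ and $F^4$. (A type such as $rF^2$ allows any number of derivatives.)

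The remainder in the Taylor expansion of a smooth $L$ through weight 4 is also inert. To see this, apply the boost $l\to\lambda l$, $k\to k/\lambda$ and let $\lambda\to0$. The tensors $\nabla^jF$ become $O(\lambda)$ and the $\nabla^jr$ become $O(\lambda^2)$. The contributions of the remainder to $E_{\mu\nu}$ and $E^\mu$ are therefore $O(\lambda^3)$ and $O(\lambda^4)$. But they are Lorentz covariant, and under this boost a nonzero tensor of rank at most two cannot decay faster than $\lambda^2$.

By Weyl's theorem on orthogonal invariants, the Taylor polynomial is a sum of complete contractions. Its terms of type $F$ are divergences or zero. We are left with a pure gravity part $L_g$ and the types $rF$, $F^2$ and $rF^2$. In treating them we use induction on the number of derivatives. A commutator of derivatives gives $K$ times a term with fewer derivatives, plus terms with one more factor $r$.

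We need the following standard fact \cite{ghst}. Modulo terms quadratic in $r$, a rank two tensor linear in $\nabla^jr$ is a combination of
\begin{equation}\label{lin}
\Box^iS_{\mu\nu},\qquad g_{\mu\nu}\Box^ir_0,\qquad\nabla_\mu\nabla_\nu\Box^ir_0 .
\end{equation}
Indeed, some index of $r$ is contracted with another index of $r$ or with a derivative, so the Bianchi identity reduces $r$ to its Ricci trace. If an index of this trace is contracted in turn, it reduces to $r_0$.

\emph{Type $rF$.} Integration by parts gives $F^{\mu\nu}Y_{\mu\nu}$ with $Y$ linear in $r$. The tensors (\ref{lin}) are symmetric, so only inert terms of type $r^2F$ remain.

\emph{Type $F^2$.} Integration by parts gives $F^{\mu\nu}Y_{\mu\nu}$ with $Y$ linear in $F$. Up to commutators, $Y_{[\mu\nu]}$ is a multiple of $\Box^iF$ or $\Box^idJ$, and $\Box F=\cD F$. So these terms equal $-\frac14F^{\mu\nu}M(\cD)F_{\mu\nu}$ for some polynomial $M$, plus terms of type $rF^2$.

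\emph{Type $rF^2$.} Integrate all derivatives off $r$, and decompose $r$ into $r_0$, $S$ and the Weyl tensor $C$. A term $r_0X$ is inert, because the bilinear scalar $X$ vanishes on KSK fields. We keep the terms $S^{\mu\nu}X_{\mu\nu}$, and we reduce the Weyl terms modulo these, inert terms, and Weyl terms with fewer derivatives. By the Bianchi identities, $\nabla^\mu C_{\mu\nu\rho\sigma}$ and $\Box C_{\mu\nu\rho\sigma}$ may then be set to zero. In particular, a derivative contracted with $C$ may be moved from one factor $F$ to the other.

If both indices of a factor $F$ are contracted with $C$, the cyclic identity lets us assume that they form one of the two antisymmetric pairs of $C$. A pair of $C$ contracted with two derivatives gives zero. If a pair is contracted with one derivative and one index of a factor $F$, we move the derivative onto that factor and use
\[
C^{\mu\nu\rho\sigma}\nabla_\rho F_{\sigma\alpha}=-\tfrac12C^{\mu\nu\rho\sigma}\nabla_\alpha F_{\rho\sigma}.
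\]
Here $\alpha$ is not contracted with $C$, by the first arrangement. After this, each pair of $C$ is contracted with one factor $F$, and the derivatives are contracted among themselves. By (\ref{leib}) and integration by parts, only $C^{\mu\nu\rho\sigma}(\cD^aF)_{\mu\nu}(\cD^bF)_{\rho\sigma}$ remains. In this term we may replace $C$ by $r$.

We have shown that, up to inert terms,
\begin{equation}\label{Lcan}
L=L_g-\tfrac14F^{\mu\nu}M(\cD)F_{\mu\nu}-\tfrac14\sum_{a,b}w_{ab}\,r^{\mu\nu\rho\sigma}(\cD^aF)_{\mu\nu}(\cD^bF)_{\rho\sigma}-S^{\mu\nu}X_{\mu\nu},
\end{equation}
where $w_{ab}=w_{ba}$ and $X_{\mu\nu}$ is quadratic in $F$.

\head{Step 4. Variation.} On a KSK field $r_0=0$. By (\ref{lin}), (\ref{box}) and (\ref{S}), the part $L_g$ gives the terms of (\ref{Eg}) that contain $e$ and $P$.

In the last two terms of (\ref{Lcan}) only the variation of the curvature contributes, since everything else has weight at least 3. For the last term, Step 2 gives $X_{\mu\nu}=Ns\,l_\mu l_\nu$ with $s=\sum Q_AB_A(\phi,\phi)$. As both arguments equal $\phi$, we may take $(Q_A)$ symmetric. The linearized cosmological Einstein operator is formally self-adjoint, and $X$ is traceless. So (\ref{S}) gives, under the integral,
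\begin{equation}\label{dS}
X^{\mu\nu}\delta S_{\mu\nu}=-\tfrac12N[(\Delta+nK)s]\,l^\mu l^\nu\delta g_{\mu\nu}.
\end{equation}
This produces the last term of (\ref{Theta}).

If $Y^{\mu\nu\rho\sigma}$ is antisymmetric in each pair and symmetric under their exchange, then on the background
\[
Y^{\mu\nu\rho\sigma}\delta r_{\mu\nu\rho\sigma}=-2Y^{\mu\nu\rho\sigma}(\nabla_\sigma\nabla_\nu+Kg_{\nu\sigma})\delta g_{\mu\rho}.
\]
By (\ref{Wid}), the third term of (\ref{Lcan}) therefore contributes $wW$, with $w=\sum w_{ab}\Delta_1^a\Delta_2^b$.

For the second term, define on one-forms
\[
(\cD\alpha)_\nu=\nabla^\mu(d\alpha)_{\mu\nu},\quad \mathsf a(\alpha,\beta)=\int\alpha_\mu\beta^\mu,\quad \mathsf b(\alpha,\beta)=\tfrac12\int(d\alpha)_{\mu\nu}(d\beta)^{\mu\nu},
\]
so that $\mathsf a(\cD\alpha,\beta)=-\mathsf b(\alpha,\beta)$. Put $A_i=\cD^iA$. The monomial $M=\cD^m$ gives the action $I_m=-\frac12\mathsf b(A_0,A_m)$. Varying $A$ gives $\delta I_m=\mathsf a(A_{m+1},\delta A)$, which proves (\ref{EA}). To vary the metric, we use
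\[
\mathsf a(\delta\cD\,\alpha,\beta)=-\delta\mathsf b(\alpha,\beta)-\delta\mathsf a(\cD\alpha,\beta)
\]
and the symmetry of $\cD$. This gives
\[
\delta I_m=-\tfrac12\sum_{i+j=m}\delta\mathsf b(A_i,A_j)-\tfrac12\sum_{i+j=m-1}\delta\mathsf a(A_{i+1},A_{j+1}).
\]
On a KSK field the variation of the volume element multiplies a vanishing scalar. The integrands of $\delta\mathsf b$ and $\delta\mathsf a$ are thus $(dA_i)_{\mu\alpha}(dA_j)_\nu{}^\alpha\delta g^{\mu\nu}$ and $(A_{i+1})_\mu(A_{j+1})_\nu\delta g^{\mu\nu}$. By (\ref{basic}), the contribution to $\Theta$ is
\[
\sum_{i+j=m}\Delta_1^i\Delta_2^jB_0+\sum_{i+j=m-1}\Delta_1^i\Delta_2^jB_2 .
\]
This is the first line of (\ref{Theta}), and (i) is proved.

In (\ref{Lcan}) the polynomials $M$ and $w$ are arbitrary, and so is $(Q_A)$, by the converse in Step 2. The Lagrangian $R/2$ gives $P=1$. By (\ref{dS}), $S^{\mu\nu}(\Box-DK)^jS_{\mu\nu}$ gives $P=2\Delta^j(\Delta+nK)$. A constant term adjusts $e$. This proves (ii).

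\head{Step 5. Uniqueness.} The equations determine $e$, $P$ and $M$ at once, and they determine $\Theta(\phi_1,\phi_2)$ by polarization. We show that the $B_A$ are linearly independent over the polynomials in $\Delta_1,\Delta_2,\Delta_3$. One background for each $K$ suffices.

Let $\rho$ be the distance from a totally geodesic hypersurface of the front. Take $N=\sin(\sqrt K\rho)/\sqrt K$, which means $N=\rho$ if $K=0$, and consider small $\rho>0$. Let $\bar g=N^2g_{(2)}+\gamma$, where $g_{(2)}$ is the two-dimensional de Sitter metric of unit curvature, and let $u$ be a null coordinate of $g_{(2)}$. This metric has constant curvature $K$, and $l=du$ satisfies (\ref{lxi}).

For $\phi_1,\phi_2$ smooth across $\rho=0$ we have $B_A=\rho^{-\nu_A}(b_A+O(\rho))$, where $(\nu_A)=(1,3,1,2,2)$ and
\[
(b_A)=\left(p_1\cdot p_2,\ \ p_1\cdot p_2-2p_{1\rho}p_{2\rho},\ \ j_1j_2,\ \ j_1p_{2\rho},\ \ j_2p_{1\rho}\right).
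\]
For smooth $f$ we also have $\Delta(\rho^{-\nu}f)=\nu(\nu+1)\rho^{-\nu-2}(f+O(\rho))$.

Suppose that $\sum G_AB_A=0$ is a nontrivial relation. Let $d_A$ be the degree of $G_A$ in $\Delta_3$. The pole of highest order comes from the nonzero $G_A$ with maximal $\nu_A+2d_A$. Its coefficient gives a nontrivial relation $\sum g_A(\Delta_1,\Delta_2)b_A=0$ at $\rho=0$, valid for all $\phi_1,\phi_2$. Take the principal symbol of this relation, at covectors $q_1,q_2$ of fixed generic lengths and with directions $\hat q_1,\hat q_2$. We obtain a nontrivial linear relation among
\[
\hat q_1\cdot\hat q_2,\qquad \hat q_1\cdot\hat q_2-2\hat q_{1\rho}\hat q_{2\rho},\qquad 1,\qquad \hat q_{2\rho},\qquad \hat q_{1\rho}.
\]
These functions are linearly independent for $n\ge2$, which is a contradiction.

Hence $\Theta=\sum G_AB_A$ with unique $G_A$. By (\ref{Theta}), $G_1=-w+(\Delta_3+nK)Q_1$, and this determines $w$. All the $Q_A$ are then determined as well. This proves (iii) and completes the proof of Theorem 1. \hfill$\square$

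\head{Remark 1:} The theorem gives a direct test. A source $\sum G_AB_A$ with a symmetric family $(G_A)$ comes from a theory with a given $M$ if and only if, at $\Delta_3=-nK$,
\begin{gather*}
G_3=G_4=G_1,\qquad G_2+G_1=\frac{M(\Delta_1)-M(\Delta_2)}{\Delta_1-\Delta_2},\\
G_0+\tfrac12[\Delta_1+\Delta_2+(4-2n)K]G_1=\frac{\Delta_1M(\Delta_1)-\Delta_2M(\Delta_2)}{\Delta_1-\Delta_2}.
\end{gather*}

Every theory admits the solutions $\Delta\phi=0$ of Maxwell's equation. For these, $B_2=B_3=B_4=0$, and we may put $\Delta_1=\Delta_2=0$ in (\ref{Theta}).

\head{Corollary 1:} \emph{If $\Delta\phi=0$ and $p=\hn\phi$, the source of any theory is
\begin{equation}\label{two}
\Theta=G_0(\Delta)\frac{p^2}{N}+G_1(\Delta)\frac{\tau^2p^2-2(\tau\cdot p)^2}{N},
\end{equation}
where, with $w_0=w(0,0)$,
\begin{align*}
G_0&=M(0)+\tfrac12w_0[\Delta+(4-n)K]+(\Delta+nK)Q_0(0,0,\Delta),\\
G_1&=-w_0+(\Delta+nK)Q_1(0,0,\Delta).
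\end{align*}}

The full system, including its massive modes, can be reduced to second order. Write $\Theta=\sum G_AB_A$ and $\Pi(\Delta)=P(\Delta)(\Delta+nK)$.

\head{Corollary 2:} \emph{Suppose that $e=0$, and that the polynomials $\Delta M(\Delta)$ and $\Pi(\Delta)$ have simple roots $\mu_a$ and $\lambda_c$, respectively. Let $q_A^{ab}(\Delta)$ be the quotient in the polynomial division of $G_A(\mu_a,\mu_b,\Delta)$ by $\Pi(\Delta)$. Then the general KSK solution is
\[
\phi=\sum_a\phi_a,\qquad h=\sum_ch_c-\sum_{a,b,A}q_A^{ab}(\Delta)B_A(\phi_a,\phi_b),
\]
where
\begin{equation}\label{helm}
\Delta\phi_a=\mu_a\phi_a,\qquad (\Delta-\lambda_c)h_c=-\sum_{a,b,A}\frac{G_A(\mu_a,\mu_b,\lambda_c)}{\Pi'(\lambda_c)}B_A(\phi_a,\phi_b).
\end{equation}
Complex roots contribute conjugate pairs. The right-hand sides contain at most first derivatives of the $\phi_a$.}

\head{Proof:} The kernel of $\Delta M(\Delta)$ is the sum of the eigenspaces with eigenvalues $\mu_a$. With the sum over $a,b,A$ suppressed, the remaining equation is $\Pi(\Delta)h+G(\Delta)B=0$. Lagrange interpolation gives
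\[
G=q\Pi+\sum_c\frac{G(\lambda_c)\Pi_c}{\Pi'(\lambda_c)},\qquad \Pi_c=\frac{\Pi}{\Delta-\lambda_c},
\]
so the stated $h$ is a solution. Conversely, given a solution $h$, put
\[
h_c=\frac1{\Pi'(\lambda_c)}\left[\Pi_c(\Delta)h+\frac{G(\Delta)-G(\lambda_c)}{\Delta-\lambda_c}B\right].
\]
These functions satisfy (\ref{helm}), and their sum is $h+q(\Delta)B$. \hfill$\square$

\head{Remark 2:} The $Q_A$ drop out of the equation for the massless mode $\lambda_c=-nK$. If $\Delta\phi=0$, this equation is
\begin{equation}\label{massless}
P(-nK)(\Delta+nK)h_0=-[M(0)-(n-2)Kw_0]B_0+w_0B_1 .
\end{equation}
It depends on the theory only through the two ratios $M(0)/P(-nK)$ and $w_0/P(-nK)$.

\section{Universal Einstein-Maxwell Waves}

The KSK solutions of Einstein-Maxwell theory with gravitational constant $\kappa^2>0$ satisfy
\begin{equation}\label{EM}
\Delta\phi=0,\qquad(\Delta+nK)h=-\kappa^2B_0,
\end{equation}
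and their stress tensor is $T_{\mu\nu}=NB_0l_\mu l_\nu$. Following \cite{ort}, we call such a solution \emph{universal} if every theory (\ref{act}) gives $E^\mu=0$ and $E_{\mu\nu}=b_1T_{\mu\nu}+b_2g_{\mu\nu}$ with constants $b_1,b_2$. We work in a small neighborhood on which $F\ne0$.

A solution of (\ref{EM}) is universal if and only if there are constants $\lambda$ and $c$ such that
\begin{equation}\label{crit}
\Delta B_0=\lambda B_0,\qquad B_1=cB_0 .
\end{equation}
Sufficiency follows from Corollary 1. For necessity, apply Theorem 1(ii), first with only $P=\Delta$ nonzero and then with only $w=1$ nonzero. A universal solution solves a given theory precisely when
\[
e=0,\qquad \kappa^2P(\lambda)=G_0(\lambda)+c\,G_1(\lambda).
\]

If $K<0$ we normalize $K=-1$. A front with $K=-1$ and $\chi=0$ has half-space coordinates $(z,\vec x)$ in which $\gamma=(dz^2+d\vec x^{\,2})/z^2$ and $N\propto1/z$.

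\begin{quotation}
\noindent\textbf{Theorem 2:} \emph{Let $D\ge5$. A KSK solution of the Einstein-Maxwell equations with $F\ne0$ is universal if and only if one of the following holds:}

\emph{(a) $K<0$, $\chi=0$, and $\phi=\vec a(u)\cdot\vec x+b(u)$;}

\emph{(b) $K<0$, $\chi=0$, and $\phi=a(u)z^{D-3}+b(u)$;}

\emph{(c) $K=0$, $\chi=0$, and $|\hn\hn\phi|^2=\frac\lambda2|\hn\phi|^2$ for a constant $\lambda$.}

\noindent\emph{In particular, there are none in de Sitter space.}
\end{quotation}

\head{Proof:} Fix a front and regard it as an open subset of the complete simply connected space of curvature $K$. The function $N$ extends analytically to this space. The second condition in (\ref{crit}) is
\begin{equation}\label{f}
f\equiv2(\tau\cdot p)^2-(\tau^2-c)p^2=0 ,
\end{equation}
and it implies $|c|\le\tau^2$. By (\ref{U}), (\ref{UB}) and (\ref{f}), the first condition becomes
\begin{equation}\label{bound}
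\left|H_{ij}-\tau_{(i}p_{j)}\right|^2+\tfrac14\tau^2p^2=\nu p^2
\end{equation}
for a constant $\nu$. We shall also use
\begin{equation}\label{alg}
\mathrm{tr}\,H=0,\qquad f=0,\qquad\hn f=0,\qquad\Delta f=0 .
\end{equation}
Since $\hn\tau=-K\gamma-\tau\otimes\tau$, $\hn p=H$ and $\Delta p=(n-1)Kp$, these are polynomial relations among $\tau$, $p$ and $H$. They are homogeneous in $(p,H)$.

\head{Step 1. An algebraic obstruction.} \emph{If $K=-1$, $|c|<1$ and $n\ge3$, the relations (\ref{alg}) have no solution with $\tau^2=1$ and $|p|=1$.}

At $\tau^2=1$ the relations are those of a front with $\chi=0$, on which $\tau^2\equiv1$. So we may compute on such a front. At the given point write $\tau=p\cos\theta+\omega\sin\theta$, with a unit vector $\omega\perp p$. By (\ref{f}), $\cos^2\theta=(1-c)/2$, so $\cos\theta$ and $\sin\theta$ are nonzero. Keeping $\theta$ constant, we factor $f$ as $\tilde f=\tau\cdot p-|p|\cos\theta$ times a function that does not vanish at the point. Thus $\hn\tilde f=0$ and $\Delta\tilde f=0$ there.

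The first of these equations is $H\tau+p-\tau\cos\theta-Hp\cos\theta=0$, that is,
\[
H\omega=\omega\cos\theta-p\sin\theta .
\]
Complete $p,\omega$ to an orthonormal basis by vectors $m_a$, $a=1,\dots,n-2$, and put $T=\sum_aH(m_a,m_a)$. Since $H$ is traceless, $H(p,p)=-\cos\theta-T$. Hence $H(\tau,\tau)=-\cos\theta-T\cos^2\theta$. Using $\Delta\tau=-(n-1)\tau$ and $\Delta p=-(n-1)p$, we find
\begin{align*}
\Delta(\tau\cdot p)&=-2(n-1)\cos\theta-2H(\tau,\tau),\\
\Delta|p|&=|H|^2-|Hp|^2-(n-1)=\textstyle\sum_a|Hm_a|^2-(n-2).
\end{align*}
Therefore
\[
\Delta\tilde f=-\cos\theta\left[\sum_a|Hm_a-m_a\cos\theta|^2+(n-2)\sin^2\theta\right]\ne0 ,
\]
which is a contradiction.

\head{Step 2. The case $\chi\ne0$ is impossible.} By (\ref{N}), $\tau^2$ is not constant on any open set. So there is a point at which $\tau^2>|c|$. We regard (\ref{f}) as a Hamilton-Jacobi equation with the analytic Hamiltonian $f(x,p)$, defined where $N>0$. Let $(x(s),p(s))$ be the maximal trajectory that starts at this point with $p=\hn\phi$.

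For small $s$ the trajectory lies in the graph of $d\phi$. The tangent planes of this graph are transported by the linearized flow, which is an analytic linear differential equation. Hence $H(s)$ extends along the whole trajectory as a meromorphic function of $s$. The relations (\ref{bound}) and (\ref{alg}) hold for small $s$. By analyticity they hold along the whole trajectory, apart from possible isolated poles of $H$, even after it leaves the domain of $\phi$.

Hamilton's equations and (\ref{f}) give
\[
\left|\frac{d\ln N}{ds}\right|=2(\tau^2+c)\,|\tau\cdot p|=(\tau^2+c)\sqrt{2(\tau^2-c)}\;|p| .
\]
We follow the trajectory in the direction of increasing $\tau^2$. Then the right-hand side stays above a positive multiple of $|p|$, and $\ln N$ can be used as the parameter. On a bounded range of $\ln N$, both $\tau$ and $\hn\tau$ are bounded. So the velocity is $O(|p|)$ and the covariant rate of change of $p$ is $O(|p|^2)$. With respect to $\ln N$, the speed and the derivative of $\ln|p|$ are therefore bounded. By completeness, the trajectory continues until $N\to0$ if $\chi>0$, and until $N\to\infty$ if $\chi<0$.

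If $\chi>0$, then $\tau^2\to\infty$, which contradicts (\ref{bound}). If $\chi<0$, then $K=-1$ and $|c|<\tau^2<1$, and $\tau^2\to1$ along the trajectory. By (\ref{bound}), $H/|p|$ stays bounded. In orthonormal frames, a subsequence of $(\tau,p/|p|,H/|p|)$ therefore converges to a solution of (\ref{alg}) with $\tau^2=1$. This contradicts Step 1.

\head{Step 3. The case $\chi=0$.} Here $\tau^2=-K$, so $K\le0$. If $K=0$, then $\tau=0$ and $B_1=0$, and (\ref{crit}) reduces to (c).

If $K=-1$, Step 1 leaves only $c=\pm1$. In half-space coordinates,
\[
\Delta=z^2(\partial_z^2+\partial_{\vec x}^2)-(n-2)z\partial_z .
\]
For $c=1$, Eq.~(\ref{f}) gives $\partial_z\phi=0$. Then $\phi$ is harmonic in $\vec x$, and with $N=1/z$ we have $B_0=z^3|\partial\phi|^2$ and
\[
\Delta B_0=3(4-n)B_0+2z^5|\partial\partial\phi|^2 .
\]
So $B_0$ is an eigenfunction exactly when $\phi$ is affine in $\vec x$. This is (a), with $\lambda=3(4-n)$.

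For $c=-1$, Eq.~(\ref{f}) gives $p\parallel\tau$, so $\phi$ does not depend on $\vec x$. Then $\Delta\phi=0$ gives (b). Here $B_0\propto z^{2n-1}$ is an eigenfunction, with $\lambda=n(2n-1)$.

The constant $c$ is the same on all fronts, so the same case holds on all of them. This completes the proof of Theorem 2. \hfill$\square$

\head{Remark 3:} Both anti-de Sitter families exist in every $D\ge5$. Take $\bar g=(2du\,dv+d\vec x^{\,2}+dz^2)/z^2$, $l=du$ and $V=h/z$. Then (\ref{EM}) is solved by
\[
\text{(a)}\ \ h=\frac{\kappa^2\vec a^{\,2}}{4(D-5)}\,z^3,\qquad\qquad
\text{(b)}\ \ h=-\frac{\kappa^2(D-3)a^2}{2(D-2)}\,z^{2D-5}.
\]
In $D=5$ the first expression is replaced by $-\frac14\kappa^2\vec a^{\,2}z^3\ln z$. Any solution of $(\Delta-n)h=0$ may be added. We do not claim these as new solutions of Einstein-Maxwell theory (see \cite{ovb,gstYM} and references therein). Theorem 2 shows that they remain solutions under arbitrary derivative and non-minimal couplings, up to the two algebraic relations above.

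\section{Horndeski's Theory: A Worked Example}

Horndeski's Lagrangian \cite{horn} is
\[
L=\frac{R-2\Lambda}{2\kappa^2}-\frac14F^2+\sigma\left(-RF^2+4R^{\mu\nu}F_{\mu\alpha}F_\nu{}^\alpha-R^{\mu\nu\rho\lambda}F_{\mu\nu}F_{\rho\lambda}\right).
\]
Expressing the curvature through $r$ and dropping the inert terms $r_0F^2$, we can write the bracket as
\[
-n(n-1)KF^2+4S^{\mu\nu}F_{\mu\alpha}F_\nu{}^\alpha-r^{\mu\nu\rho\lambda}F_{\mu\nu}F_{\rho\lambda}.
\]
The Lagrangian now has the form (\ref{Lcan}), and the data can be read off without any variation:
\begin{gather*}
\kappa^2e=\Lambda-\tfrac12n(n+1)K,\qquad P=\kappa^{-2},\qquad M=1+4\sigma n(n-1)K,\\
w=4\sigma,\qquad Q_0=-4\sigma,\qquad Q_1=\dots=Q_4=0 .
\end{gather*}
If $M\ne0$, then $\Delta\phi=0$. Corollary 2 gives $h=h_0+2\sigma\kappa^2B_0$, where
\[
(\Delta+nK)h_0=-\kappa^2\left\{[1+4\sigma(n^2-2n+2)K]B_0-4\sigma B_1\right\}.
\]
Both sources of Corollary 1 thus occur already in this theory. Its massless equation has the same form as the general one, Eq.~(\ref{massless}).

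\head{Remark 4:} In the variables of \cite{ghs}, with $\psi=p^2$, our source is
\[
N\Theta=\psi-4\sigma\left[\tfrac12\bar\Box\psi+\xi^\alpha\partial_\alpha\psi-\tfrac12(\xi\cdot p)^2+\tfrac12\xi^2\psi-(D-3)(D-4)K\psi\right].
\]
This agrees with \cite{ghs} when $D=4$ or $K=0$. The last term appears there with coefficient $+\frac12$ instead of $-1$. That calculation starts from the four-dimensional form of Horndeski's stress tensor, whereas ours varies the action in $D$ dimensions.

\section{Conclusion}

We have found the exact set of field equations that generic Einstein-Maxwell theories induce on KSK fields. Each theory is represented by unique polynomial data, all such data occur, and the electromagnetic source is built from five explicit bilinears at every derivative order. When the characteristic roots are simple, the general solution is obtained from Helmholtz equations on a space of constant curvature. For solutions of Maxwell's equation only two sources remain. This allowed us to classify the universal KSK Einstein-Maxwell waves with nonzero cosmological constant in $D\ge5$.

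Our Lagrangians contain no parity-odd terms. Theorem 2 does not cover $D=4$, since Step 1 of its proof requires $n\ge3$. For pp-waves it gives a necessary and sufficient condition, which we have not integrated.

\end{document}
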